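\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}

\title{Non-topological Chern--Simons vortices on $\R^2$ having polygonal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that non-topological solutions of the self-dual Chern--Simons--Higgs equation with a single vortex point,
$$\D u+e^u(1-e^u)=4\pi N\delta_0\ \text{ in }\R^2,\qquad u(x)=-2\beta\log|x|+O(1)\ \text{ as }|x|\to\infty,$$
need not be radially symmetric when $N\ge2$. Non-radial solutions with a rotational symmetry of order $k\ge2$ exist if and only if $k\le N$. In that case they exist for every $\beta$ such that
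$$1+\sqrt{(N+1)^2+\frac{2k((N+1)^2-k^2)}{(k-1)(2k+1)}}\le\beta<N\,\frac{k+1}{k-1}.$$
As a consequence, there can be arbitrarily many non-congruent solutions with the same vortex number and the same magnetic flux.
\end{abstract}

\section{Introduction}

For an integer $N\ge1$ consider the equation
\begin{equation}\label{eq}
\D u+f(u)=4\pi N\delta_0\quad\text{in }\R^2,\qquad f(u):=e^u(1-e^u).
\end{equation}
We always write $v:=u-2N\log|x|$ and require $v\in C^2(\R^2)$. A solution is called \emph{non-topological}, with \emph{decay rate} $\beta>1$, if
\begin{equation}\label{decay}
u(x)=-2\beta\log|x|+O(1)\quad\text{as }|x|\to\infty.
\end{equation}
In this case
\begin{equation}\label{flux}
\Phi:=\int_{\R^2}f(u)\,dx=4\pi(N+\beta).
\end{equation}
From now on ``solution'' means non-topological solution of \eqref{eq}.

Equation \eqref{eq} describes self-dual vortices in the Chern--Simons--Higgs model of Hong, Kim and Pac \cite{HKP} and Jackiw and Weinberg \cite{JW}. The function $e^u$ is the squared modulus of the Higgs field, which vanishes to order $N$ at the origin, and $\Phi$ is proportional to the magnetic flux.

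Spruck and Yang \cite{SY} constructed radial non-topological solutions and classified the solutions with $N=0$, which are all radial about some point. Chan, Fu and Lin \cite{CFL} proved that there is exactly one radial solution for every $\beta>N+2$. For arbitrary vortex points, existence was obtained by Chae and Imanuvilov \cite{CI} for decay rates close to $N+2$. Choe, Kim and Lin \cite{CKL} then obtained it for every $\beta>N+2$ different from
\begin{equation}\label{betak}
\beta_k:=N\,\frac{k+1}{k-1},\qquad k=2,\dots,N.
\end{equation}
At these values compactness might fail, with the flux escaping to infinity along the vertices of a regular polygon. On closed surfaces, in the limit of vanishing coupling constant, polygonal clusters were recently analysed and constructed by Lee and Zhang \cite{LZ}.

These results do not decide whether the radial solutions are the only solutions of \eqref{eq}, or equivalently whether a solution is determined by its flux. To our knowledge this question has remained open. The Dirac mass has the wrong sign for the method of moving planes, and for a single vortex point the solution given by \cite{CKL} may well be the radial one. Here we give a negative answer for every $N\ge2$, and we determine which rotational symmetries a non-radial solution can have.

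Symmetries of high order are ruled out by our first result.

\begin{thm}\label{thmA}
Let $k>N$ be an integer. Every solution that is invariant under the rotation of angle $2\pi/k$ about the origin is radially symmetric.
\end{thm}

This is in contrast with the Liouville equation $\D u+e^u=4\pi N\delta_0$, which has non-radial solutions with a symmetry of order $N+1$, see \cite{PT}.

All the remaining orders do occur. In polar coordinates let $S:=\{r>0,\ 0<\theta<\pi/k\}$. We call a solution \emph{$k$-gonal} if it is even and $\frac{2\pi}k$-periodic in $\theta$, and $\partial_\theta u<0$ in $S$. Its symmetry group is then exactly that of a regular $k$-gon. For $2\le k\le N$ define $\beta_k^*>N+2$ by
\begin{equation}\label{betastar}
(\beta_k^*+N)(\beta_k^*-N-2)=\Theta(k),\qquad \Theta(\kappa):=\frac{2\kappa\,((N+1)^2-\kappa^2)}{(\kappa-1)(2\kappa+1)}.
\end{equation}
We have $\beta_k^*<\beta_k$, because
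\begin{equation}\label{Dk}
(\beta_k+N)(\beta_k-N-2)=\frac{4kN(N+1-k)}{(k-1)^2}>\Theta(k).
\end{equation}

\begin{thm}\label{thmB}
Let $2\le k\le N$. For every $\beta\in[\beta_k^*,\beta_k)$ there is a $k$-gonal solution with decay rate $\beta$.
\end{thm}

For instance, when $N=2$ there is a non-radial solution for every $\beta\in[1+\sqrt{13},6)$. Letting $k$ vary we obtain the following.

\begin{cor}\label{cor}
Let $N\ge2$.
\begin{itemize}
\item[(a)] If $N\neq3$, there is a non-radial solution for every $\beta\in\big[N+2+\frac N{N^2-1},\,3N\big)$.
\item[(b)] For $\beta=N+3$ there are at least $\lfloor N/6\rfloor$ non-radial solutions, no two of which differ by an isometry.
\end{itemize}
\end{cor}

The two ends of the interval in Theorem \ref{thmB} have different origins. The value $\beta_k^*$ comes from a bound on the unstable Fourier modes of a radial solution in terms of its flux (Proposition \ref{proprad}). The value $\beta_k$ is the only one at which $k$-gonal solutions can lose compactness.

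\begin{thm}\label{thmC}
Let $2\le k\le N$, and let $(u_n)$ be $k$-gonal solutions whose decay rates converge to $\bar\beta<\infty$. Up to a subsequence, one of the following holds.
\begin{itemize}
\item[(i)] $v_n\to v$ locally uniformly, and $2N\log|x|+v$ is a solution with decay rate $\bar\beta$.
\item[(ii)] $v_n(0)\to-\infty$, $\bar\beta=\beta_k$, and for some $R_n\to\infty$ we have, in the sense of measures,
$$R_n^2f(u_n(R_nx))\,dx\rightharpoonup\frac{8\pi N}{k-1}\sum_{j=1}^k\delta_{e^{2\pi ij/k}}.$$
\end{itemize}
\end{thm}

The mechanism in (ii), namely equal masses in equilibrium on a regular polygon, was found in \cite{CKL}; see also \cite{LZ}. We give a full proof because we also need compactness at $\bar\beta=\beta_j$ for $j\ne k$, and at $\bar\beta=N+2$.

The existence proof is a degree argument in a cone of functions that are monotone in $\theta$, an idea going back to Dancer \cite{Dan}. As in the work of Hyder and Martinazzi \cite{HM} on $Q$-curvature, we take the value $v(0)$ as a parameter and recover the total mass by continuity.

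\medskip
\noindent\textbf{Open problem} For $N=1$, Theorem \ref{thmA} shows that a non-radial solution has no rotational symmetry. We do not know whether such a solution exists.

\medskip
\noindent\textbf{Open problem} We do not claim that the interval in Theorem \ref{thmB} is maximal. Is $\beta<\beta_k$ necessary for the existence of a $k$-gonal solution?

\section{Preliminary results and proof of Theorem \ref{thmA}}

Let $u$ be a solution. Since $u\to-\infty$ at $0$ and at infinity, the strong maximum principle gives $u<0$. Hence $0\le f(u)\le e^u<1$. Moreover
\begin{equation}\label{rep}
v(x)=v(0)+\frac1{2\pi}\int_{\R^2}\log\Big(\frac{|y|}{|x-y|}\Big)f(u(y))\,dy,
\end{equation}
because the difference of the two sides is harmonic, grows at most logarithmically, and vanishes at $0$. Differentiating, we find that
\begin{equation}\label{grad}
f(u)\le\frac L{r^2}\ \text{ in }B_{r/2}(x)\quad\Longrightarrow\quad|\nabla v(x)|\le\frac1{2\pi}\int_{\R^2}\frac{f(u(y))}{|x-y|}\,dy\le\frac{C(L+\Phi)}r.
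\end{equation}
Taking $r=L=1$ and using $v<0$ on $\partial B_1$, we get
\begin{equation}\label{grad2}
\|\nabla v\|_{L^\infty}\le C(1+\Phi),\qquad v(0)\le C(1+\Phi).
\end{equation}
If $\bar u(r)$ is the mean of $u$ on $\partial B_r(y)$, then
\begin{equation}\label{mean}
r\bar u'(r)=2\nu-\frac1{2\pi}\int_{B_r(y)}f(u)\,dx,
\end{equation}
where $\nu=N$ if $y=0$, and $\nu=0$ if $r<|y|$.

We identify $\R^2$ with $\mathbb C$, write $\partial=\partial/\partial z$, and set
$$F(u):=e^u-\tfrac12e^{2u}=f(u)+\tfrac12e^{2u},$$
so that $F'=f$. The next identity comes from the usual symmetrization for integral equations (see e.g.\ \cite{Xu,HM}), here with a general multiplier.

\begin{prop}[Pohozaev identity]\label{poho}
Let $u$ be a solution. Let $\xi\in C_c^\infty(\mathbb C,\mathbb C)$, or $\xi(z)=z$, or $\xi(z)=z^{1-k}$ with $2\le k\le N$. Then, integrating with respect to area,
\begin{equation}\label{P}
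\int\Big(\partial\xi\,F(u)+N\frac{\xi}{z}f(u)\Big)=\frac1{8\pi}\iint\frac{\xi(z)-\xi(y)}{z-y}\,f(u(z))f(u(y)).
\end{equation}
In particular
\begin{equation}\label{P0}
\int_{\R^2}e^{2u}\,dx=4\pi(\beta+N)(\beta-N-2).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{rep},
$$\partial(F(u))(z)=f(u(z))\Big(\frac Nz-\frac1{4\pi}\int\frac{f(u(y))}{z-y}\Big).$$
We multiply by $\xi$ and integrate by parts. There are no boundary terms, since $\xi F(u)$ is of class $C^1$ and is $O(|z|^{1-2\beta})$ at infinity. The double integral converges absolutely by \eqref{grad}, and exchanging $z$ and $y$ in it gives \eqref{P}. For $\xi=z$ this reads $\int F(u)+N\Phi=\Phi^2/8\pi$, which is \eqref{P0}.
\end{proof}

Thus $\beta>N+2$, and $\int e^u=\Phi+\int e^{2u}$ is bounded in terms of $N$ and $\beta$. The multiplier $z^{1-k}$ shows that the Higgs field of a $k$-gonal solution cannot be uniformly small.

\begin{lem}\label{lemmax}
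If $2\le k\le N$ and $u$ is $k$-gonal, then $\max e^u>\frac{N+1-k}{2N+1-k}$.
\end{lem}

\begin{proof}
For $\xi=z^{1-k}$ we have $\frac{\xi(z)-\xi(y)}{z-y}=-\sum_{j=1}^{k-1}z^{-j}y^{j-k}$. By symmetry $\int z^{-j}f(u)=0$ for $1\le j\le k-1$. Hence \eqref{P} gives
$$\int_{\R^2}r^{-k}\cos(k\theta)\,G(u)\,dx=0,\qquad G:=Nf-(k-1)F.$$
Now $G'(u)=e^u\big(N+1-k-(2N+1-k)e^u\big)$. If the lemma were false, $G(u)$ would be strictly decreasing in $\theta\in(0,\pi/k)$ for every $r>0$. The integral would then be positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We use moving planes (compare \cite{CL}) in the variable $\zeta=z^k$. Define $V$ by $V(z^k)=v(z)$. It is continuous, and it satisfies in the sense of distributions
$$-\D V=g(|\zeta|,V),\qquad g(\rho,s):=k^{-2}\rho^{\frac{2(N+1)}k-2}e^s\big(1-\rho^{\frac{2N}k}e^s\big).$$
For $\la>0$ let $\Sigma_\la=\{\zeta_1>\la\}$, let $\zeta^\la$ be the reflection of $\zeta$ across $\partial\Sigma_\la$, and set $w_\la(\zeta)=V(\zeta^\la)-V(\zeta)$ in $\Sigma_\la$. This function is bounded and continuous, and it vanishes on $\partial\Sigma_\la$.

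Since $k\ge N+1$ and $u<0$, for $\zeta\in\Sigma_\la$ with $\zeta^\la\ne0$ and for $s\le V(\zeta)$ we have
\begin{equation}\label{mono}
g(|\zeta^\la|,s)>g(|\zeta|,s),\qquad\partial_sg(|\zeta|,s)\le c(\zeta):=k^{-2}|\zeta|^{\frac{2(N+1)}k-2}e^{V(\zeta)}.
\end{equation}
Here $c\in L^1(\R^2)$ and $|\zeta|^2c$ is bounded. By \eqref{mono} and Kato's inequality, $w_\la^-:=\max\{-w_\la,0\}$ satisfies $-\D w_\la^-\le cw_\la^-$. The maximum principle for subharmonic functions bounded from above then gives
$$w_\la^-(\zeta)\le\int_{\Sigma_\la}G_\la(\zeta,\eta)c(\eta)w_\la^-(\eta)\,d\eta,\qquad 0\le G_\la(\zeta,\eta)\le\frac1{2\pi}\log\Big(1+\frac{2|\eta|}{|\zeta-\eta|}\Big),$$
where $G_\la$ is the Green function of $\Sigma_\la$. Outside the annulus $|\zeta|/2\le|\eta|\le2|\zeta|$ the function $G_\la$ is bounded, and inside it $c\le C|\zeta|^{-2}$. Hence $\int G_\la^2c\,d\eta\le C$ uniformly in $\zeta$ and $\la$. By the Cauchy--Schwarz inequality,
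\begin{equation}\label{contr}
\|w_\la^-\|_{L^\infty}\le C\Big(\int_{\{w_\la<0\}}c\Big)^{1/2}\|w_\la^-\|_{L^\infty}.
\end{equation}

The set $E=\{\la>0:w_\la\ge0\}$ is closed in $(0,\infty)$, and by \eqref{contr} it contains all large $\la$. Let $\la\in E$. At a zero $\zeta\in\Sigma_\la$ of $w_\la$ with $\zeta^\la\ne0$, \eqref{mono} would give $\D w_\la<0$, which is impossible at a minimum. So $w_\la>0$ almost everywhere, and $\int_{\{w_{\la'}<0\}}c\to0$ as $\la'\to\la$. By \eqref{contr}, $E$ is open.

Therefore $E=(0,\infty)$. Letting $\la\to0$, and repeating the argument in every direction, we conclude that $V$ is radial.
\end{proof}

\section{Proof of Theorem \ref{thmB}}

We fix $2\le k\le N$ and $\beta\in[\beta_k^*,\beta_k)$. Let $\omega=4(1+|x|^2)^{-2}$ and $d\sigma=\omega\,dx$. By stereographic projection we regard $S$ as a lune in the round sphere, and function spaces on $S$ refer to this metric. For a radial solution $u$ we set
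$$Q_u(\vp):=\int_S\big(|\nabla\vp|^2-f'(u)\vp^2\big)dx,\qquad\vp\in H^1_0(S).$$
We will use Theorem \ref{thmC} and the next two results. They are proven in Sections \ref{secC} and \ref{secR}, independently of the present section.

\begin{prop}\label{propdecay}
Given a family of solutions on which the decay rate and $v(0)$ are bounded, there are $C_0$ and $\delta\in(0,1)$ such that $u\le C_0-(2+2\delta)\log(2+|x|)$ for every $u$ in the family.
\end{prop}

\begin{prop}\label{proprad}
\begin{itemize}
\item[(a)] If $u$ is a radial solution with decay rate at least $\beta_k^*$, then $Q_u(\vp)>0$ for all $\vp\ne0$.
\item[(b)] For all sufficiently negative $s$ there is a radial solution $u$ with $v(0)=s$ for which $Q_u$ takes negative values. Its decay rate tends to $N+2$ as $s\to-\infty$.
\end{itemize}
\end{prop}

\subsection{The fixed point problem}

Since $\beta<\beta_k$, Theorem \ref{thmC} provides $s_0$ such that
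\begin{equation}\label{s0}
v(0)>s_0\quad\text{for every $k$-gonal solution with decay rate at most }\beta.
\end{equation}
We take $s_0$ so negative that Proposition \ref{proprad}(b) applies to $s=s_0$ and gives a decay rate smaller than $\beta$.

Let $\mathcal S$ be the set of all solutions with $v(0)\ge s_0$ and decay rate at most $\beta$, and put $\ell(x)=\log(2+|x|)$. By Proposition \ref{propdecay}, \eqref{grad} and \eqref{grad2},
\begin{equation}\label{apriori}
u\le C_0-(2+2\delta)\ell,\qquad|\partial_\theta u|\le C_1,\qquad v(0)\le C_1\qquad\text{for }u\in\mathcal S.
\end{equation}

We truncate the nonlinearity at $U:=C_0-(2+\delta)\ell$, and write $u\wedge U=\min\{u,U\}$. Since $e^{2U}\le C\omega$, there is a constant $b>0$ such that for every function $u$
\begin{equation}\label{m}
1\le m_u:=b+\frac{f'(u\wedge U)}\omega\le m^*:=b+\frac{e^U}\omega.
\end{equation}
We fix $p>1$ with $p(2-\delta)<2$, so that $m^*\in L^p(d\sigma)$.

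Let $\Gamma$ be the inverse of $-\omega^{-1}\D+b$ on $S$ with zero boundary values. It preserves positivity. By odd reflection and $W^{2,p}$ estimates on the sphere, it is compact from $L^p(S)$ to $C(\bar S)$. Set
$$\langle\vp\rangle:=\int_S\vp\,\Big(\frac{2r}{1+r^2}\Big)^k\sin(k\theta)\,d\sigma,\qquad K:=\{\vp\in C(\bar S):0\le\vp\le M,\ \langle\vp\rangle=1\}.$$
The weight in $\langle\cdot\rangle$ is a spherical harmonic of degree $k$ vanishing on $\partial S$. Therefore
$$\langle\Gamma(m_u\vp)\rangle=\frac{\langle m_u\vp\rangle}{k(k+1)+b}\ge\frac1{k(k+1)+b}\quad\text{for }\vp\in K.$$
As $M\to\infty$, the functions $\vp/M$ with $\vp\in K$ are bounded by $1$ and tend to $0$ in measure. Hence $\|\Gamma(m_u\vp)\|_{L^\infty}\le C\|m^*\vp\|_{L^p}=o(M)$, uniformly in $u$ and $\vp$. We can thus fix $M$ so that $K\neq\emptyset$ and
\begin{equation}\label{self}
\frac{\Gamma(m_u\vp)}{\langle\Gamma(m_u\vp)\rangle}\in K\quad\text{for all $u$ and all }\vp\in K.
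\end{equation}

To each $(\tau,s,\vp)\in[0,\infty)\times\R\times K$ we associate a function
$$u=2N\log r+\bar v(r)+w(r,\theta)$$
as follows. The bounded function $w$ is even and $\frac{2\pi}k$-periodic in $\theta$, has zero mean on each circle $\partial B_r$, and satisfies $\partial_\theta w=-\tau\vp$ in $S$. The function $\bar v$ solves the Volterra equation
\begin{equation}\label{volterra}
\bar v(r)=s-\frac1{2\pi}\int_{B_r}\log\Big(\frac r{|y|}\Big)f(u\wedge U)\,dy.
\end{equation}
The map $u\mapsto f(u\wedge U)$ is bounded by $Ce^U$ and has Lipschitz constant at most $Ce^U$. So \eqref{volterra} has a unique global solution, which depends continuously on $(\tau,s,\vp)$, locally uniformly in $r$. By dominated convergence, $m_u\in L^p(S)$ and $\bar v/\ell\in L^\infty(\R^2)$ depend continuously on $(\tau,s,\vp)$. So do the numbers
$$\tilde\beta:=\frac1{4\pi}\int_{\R^2}f(u\wedge U)\,dx-N,\qquad\eta:=\sup_{x\ne0}\frac{u-U}\ell.$$
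Finally we define
$$T_\tau(s,\vp):=\Big(s+\langle\Gamma(m_u\vp)\rangle-1,\ \frac{\Gamma(m_u\vp)}{\langle\Gamma(m_u\vp)\rangle}\Big),$$
$$\mathcal O:=\{(\tau,s,\vp):s_0<s<C_1+1,\ \eta<0,\ \tilde\beta<\beta\}.$$
By \eqref{self}, $T$ is a completely continuous map from $[0,\infty)\times\R\times K$ to $\R\times K$. The set $\mathcal O$ is relatively open.

\begin{lem}\label{lemfix}
Let $(\tau,s,\vp)\in\overline{\mathcal O}$, and assume that $\tau=0$ or $T_\tau(s,\vp)=(s,\vp)$. Then $u\in\mathcal S$, $v(0)=s$, and $u$ has decay rate $\tilde\beta$. Moreover $u$ is radial if $\tau=0$, and $k$-gonal if $\tau>0$.
\end{lem}

\begin{proof}
Since $\eta\le0$ we have $u\wedge U=u$. If $\tau=0$, then $w=0$, and \eqref{volterra} says that $-\D v=f(u)$ and $v(0)=s$.

If $\tau>0$, then $\vp=\Gamma(m_u\vp)$. Hence $\vp>0$ in $S$, $\vp=0$ on $\partial S$, and the extension of $\vp$ by odd reflections solves $\D\vp+f'(u)\vp=0$. This extension equals $-\partial_\theta u/\tau$, so
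$$\partial_\theta\big(\D v+f(u)\big)=0$$
in the sense of distributions in $\R^2\setminus\{0\}$. Then $\D v+f(u)$ coincides with its mean over rotations, which vanishes by \eqref{volterra}. As $\vp(0)=0$, the function $v$ is continuous at the origin with $v(0)=s$, and the singularity is removable.

In both cases \eqref{volterra} and the boundedness of $w$ give $u=-2\tilde\beta\log r+O(1)$ at infinity. We have $\tilde\beta>1$ because $u\le U$.
\end{proof}

\subsection{Computation of the index}

When $\tau=0$, the function $u$ and the numbers $\tilde\beta$, $\eta$ depend only on $s$. So the slice of $\mathcal O$ at $\tau=0$ is $\mathcal O_0=I\times K$, where $I\subset\R$ is bounded and open. For this $u$ let
$$\mu(s):=\max_{\vp\in H^1_0(S)\setminus\{0\}}\frac{\int_Sm_u\vp^2\,d\sigma}{\int_S|\nabla\vp|^2dx+b\int_S\vp^2\,d\sigma}.$$
This is the principal eigenvalue of $\vp\mapsto\Gamma(m_u\vp)$. It is continuous in $s$, and it is the only eigenvalue with a non-negative eigenfunction.

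\begin{lem}\label{lemindex}
The map $T_0$ has no fixed point on $\partial I\times K$. Its fixed point index on $\mathcal O_0$, relative to $\R\times K$, equals $1$.
\end{lem}

\begin{proof}
The radial solution with $v(0)=s_0$ belongs to $\mathcal S$, so by \eqref{apriori} it solves \eqref{volterra}. It has $\eta<0$ and $\tilde\beta<\beta$. Hence $s_0$ is the left end of a component of $I$, and $\mu(s_0)>1$ by Proposition \ref{proprad}(b).

At any other point of $\partial I$, Lemma \ref{lemfix} and \eqref{apriori} give $\eta\le-\delta$ and $s\le C_1$. So $\tilde\beta=\beta$ there, and $\mu(s)<1$ by Proposition \ref{proprad}(a). Consequently $\deg(1-\mu,I,0)=1$.

If $\vp$ is fixed by the second component of $T_0(s,\cdot)$, then $\langle\Gamma(m_u\vp)\rangle=\mu(s)$. We may therefore deform the first component linearly to $s+\mu(s)-1$ without changing the fixed points. We then deform the second component linearly to a constant in the convex set $K$. Along both homotopies every fixed point satisfies $\mu(s)=1$, so that $s\notin\partial I$. The index is thus $\deg(1-\mu,I,0)=1$.
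\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB} (completed)]
Suppose that no $k$-gonal solution has decay rate $\beta$. Let $(\tau,s,\vp)\in\overline{\mathcal O}$ be a fixed point with $\tau>0$. By Lemma \ref{lemfix}, \eqref{s0} and \eqref{apriori},
$$\tilde\beta<\beta,\qquad s_0<s\le C_1,\qquad\eta\le-\delta,\qquad\tau=\langle-\partial_\theta u\rangle\le C.$$
Together with Lemma \ref{lemindex}, this shows that there are no fixed points on the relative boundary of $\mathcal O$. It also shows that there are none in $\overline{\mathcal O}$ for large $\tau$.

The index of $T_\tau$ on the slice $\mathcal O_\tau$ is then independent of $\tau$, by the general homotopy invariance of the fixed point index \cite[Section 11]{Am}. But it is $1$ for $\tau=0$ and $0$ for large $\tau$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) We claim that $\beta_k^*\le\beta_{k+1}$ for $2\le k<N$. By \eqref{Dk} this means
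$$\Theta(k)\le\frac{4N(k+1)(N-k)}{k^2}.$$
For $k\ge3$ it follows from the three inequalities
$$N+1-k\le2(N-k),\qquad N+1+k\le2N,\qquad 2k^3\le(k^2-1)(2k+1).$$
For $k=2$ it reads $4(N-1)(N+3)\le15N(N-2)$, which is true for $N\ge4$. Hence the intervals $[\beta_k^*,\beta_k)$ cover $[\beta_N^*,3N)$. Finally $\Theta(N)=\frac{2N}{N-1}$ gives $\beta_N^*<N+2+\frac N{N^2-1}$.

(b) There are at least $\lfloor N/6\rfloor$ integers $k$ with $N/2\le k-1<2N/3$. For each of them $2\le k\le N$, $N+3<\beta_k$, and
$$\Theta(k)\le\frac{(N+1)^2-k^2}{k-1}\le\frac{3N}2+2\le2N+3,$$
so that $\beta_k^*\le N+3$. The corresponding solutions have different symmetry groups.
\end{proof}

\section{Proof of Theorem \ref{thmC} and Proposition \ref{propdecay}}\label{secC}

In this section $(u_n)$ is a sequence of solutions with bounded decay rates, so that $\int e^{u_n}\le C$. We pass to subsequences without further mention.

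We will use the following consequence of \cite[Theorem 3]{BM}. Let $-\D w_n=h_ne^{w_n}$ in a bounded domain of $\R^2$, with $0\le h_n\le1$ and $\int e^{w_n}\le C$. Assume that the maxima of $w_n$ on some compact subset tend to $+\infty$. Then, along a subsequence, $w_n\to-\infty$ locally uniformly outside a non-empty finite set, and $h_ne^{w_n}$ converges to a sum of Dirac masses of weight at least $4\pi$ at the points of this set.

\begin{lem}\label{lemconc}
Let $\rho_n>0$ and $y_n\in\R^2$. Assume either that $y_n=0$, and set $\nu=N$, or that $|y_n|/\rho_n\to\infty$, and set $\nu=0$. Suppose that
$$\tilde u_n(x):=u_n(y_n+\rho_nx)+2\log\rho_n\quad\text{satisfies}\quad\max_{\partial B_1}\tilde u_n\to\infty.$$
Then there are distinct points $z_1,\dots,z_m\ne0$, with $m\ge1$, such that $\tilde u_n\to-\infty$ locally uniformly outside $\{0,z_1,\dots,z_m\}$, and
$$\mu_n:=\rho_n^2f(u_n(y_n+\rho_nx))\,dx\rightharpoonup M_0\delta_0+\sum_{j=1}^mM_j\delta_{z_j}.$$
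For $1\le j\le m$ and small $\ve>0$ we have $M_j\ge8\pi$ and
\begin{equation}\label{force}
\frac{4\pi\nu-M_0}{z_j}=\sum_{i\ge1,\ i\ne j}\frac{M_i}{z_j-z_i},\qquad
\int_{B_{\ve\rho_n}(y_n+\rho_nz_j)}e^{2u_n}dx\to\frac{M_j(M_j-8\pi)}{4\pi}.
\end{equation}
Moreover
\begin{equation}\label{masses}
M_0\le4\pi\nu<M_0+\frac12\sum_{j=1}^mM_j.
\end{equation}
\end{lem}

\begin{proof}
The convergence statements, with $M_j\ge4\pi$, follow by applying \cite{BM} on annuli exhausting $\R^2\setminus\{0\}$. After rescaling, \eqref{P} becomes
$$\int\partial\xi\;\rho_n^2F(u_n(y_n+\rho_nz))+N\int\frac{\xi(z)\,d\mu_n(z)}{z+y_n/\rho_n}=\frac1{8\pi}\iint\frac{\xi(z)-\xi(y)}{z-y}\,d\mu_n(z)\,d\mu_n(y).$$
Let $\xi$ be supported in a small disc about $z_j$ and holomorphic near $z_j$. The kernel on the right is then bounded, tends to $0$ at infinity, and is continuous at the atoms of the limit measure. So we can pass to the limit.

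If $\xi=1$ near $z_j$, we get the first identity in \eqref{force}. If $\xi=z-z_j$ near $z_j$, we find that the integral of $F(u_n)$ over $B_{\ve\rho_n}(y_n+\rho_nz_j)$ tends to $M_j^2/8\pi$. This is the second identity, and it implies $M_j\ge8\pi$.

Multiplying the first identity by $M_jz_j$ and summing over $j$, we obtain
$$(4\pi\nu-M_0)\sum_{j\ge1}M_j=\sum_{1\le i<j}M_iM_j.$$
The right-hand side is non-negative and smaller than $\frac12(\sum_{j\ge1}M_j)^2$, whence \eqref{masses}.
\end{proof}

\begin{lem}\label{lemtight}
Assume one of the following:
\begin{itemize}
\item[(a)] $y_n=0$, $v_n(0)$ is bounded, and $L_n=\infty$;
\item[(b)] $|y_n|\to\infty$, $u_n(y_n)$ is bounded, and $L_n=o(|y_n|)$.
\end{itemize}
Then there are $C,\delta>0$ such that, along a subsequence,
$$u_n(x)\le C-(2+\delta)\log(2+|x-y_n|)\quad\text{for }|x-y_n|<L_n.$$
\end{lem}

\begin{proof}
Set $\nu=N$ in case (a) and $\nu=0$ in case (b). By \eqref{grad2}, $u_n(y_n+x)-2\nu\log|x|$ converges locally uniformly. Write the limit as $u_\infty-2\nu\log|x|$; then $e^{u_\infty}\in L^1(\R^2)$.

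If $\int f(u_\infty)\le4\pi(\nu+1)$, then \eqref{mean} gives $\bar u_\infty(r)\ge-2\log r-C$ for $r\ge1$. By Jensen's inequality this contradicts $e^{u_\infty}\in L^1$. Hence there are $R,\delta>0$ such that, for large $n$,
\begin{equation}\label{core}
\int_{B_R(y_n)}f(u_n)\,dx\ge4\pi(\nu+1)+2\pi\delta.
\end{equation}

Next we have $|x-y_n|^2e^{u_n(x)}\le C$ for $|x-y_n|<2L_n$. Otherwise Lemma \ref{lemconc} would apply at some scale $\rho_n$, and $\rho_n\to\infty$ because $u_n<0$. Then \eqref{core} would give $M_0>4\pi\nu$, against \eqref{masses}.

By \eqref{grad}, the oscillation of $u_n$ on $\partial B_r(y_n)$ is therefore bounded for $r<L_n$. By \eqref{mean} and \eqref{core} we have $r\bar u_n'(r)\le-2-\delta$ for $R\le r<L_n$. Since $u_n<0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propdecay}]
If the statement fails, for each $n\ge2$ the family contains some $u_n$ violating the bound with $C_0=n$ and $\delta=1/n$. This contradicts Lemma \ref{lemtight}(a).
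\end{proof}

We turn to Theorem \ref{thmC}, so from now on the $u_n$ are $k$-gonal. If $v_n(0)$ is bounded, then \eqref{grad2} and Lemma \ref{lemtight}(a) allow us to pass to the limit in \eqref{rep} and \eqref{flux}. This gives (i).

By \eqref{grad2}, the remaining case is $v_n(0)\to-\infty$. Lemma \ref{lemmax} provides points $x_n$ with $u_n(x_n)\ge-C$, and $R_n:=|x_n|\to\infty$ by \eqref{grad2}. We apply Lemma \ref{lemconc} with $y_n=0$ and $\rho_n=R_n$, and keep its notation.

\begin{lem}\label{lemnoloss}
We have $M_0=0$ and $\sum_{j\ge1}M_j=4\pi(N+\bar\beta)$.
\end{lem}

\begin{proof}
Fix $\ve>0$ with $2\ve<|z_j|<1/(2\ve)$ for all $j$. We claim that $|x|^2e^{\tilde u_n(x)}\le C$ for $|x|\le2\ve$ and for $|x|\ge1/(2\ve)$.

If not, Lemma \ref{lemconc} applies with $y_n=0$ at a second scale $\rho_n$, where $\rho_n/R_n$ tends to $0$ or to $\infty$. By \eqref{masses}, the limit measure at the smaller scale has mass greater than $4\pi N$. All of this mass contributes to the atom at the origin at the larger scale, which contradicts \eqref{masses}.

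By the claim and \eqref{grad}, $\tilde u_n$ has bounded oscillation on $\partial B_r$ for $r\le\ve$ and for $r\ge1/\ve$. Let $A_n(r)$ be its mean on $\partial B_r$. Both $A_n(\ve)$ and $A_n(1/\ve)$ tend to $-\infty$.

For $r\le\ve$ and large $n$, \eqref{mean} and $M_0\le4\pi N$ give $rA_n'\ge-1$. Hence $\int_{B_\ve}e^{\tilde u_n}\to0$, and $M_0=0$. Now \eqref{masses} gives $\sum M_j>8\pi N$, so that $rA_n'\le-2N\le-4$ for $r\ge1/\ve$ and large $n$. Hence $\int_{|x|>1/\ve}e^{\tilde u_n}\to0$, and we conclude by \eqref{flux}.
\end{proof}

\begin{lem}\label{lemequal}
We have $M_1=\dots=M_m$.
\end{lem}

\begin{proof}
Fix a small $\ve>0$. Let $y_{n,j}$ be a maximum point of $u_n$ in $\overline B_{2\ve R_n}(R_nz_j)$, so that $y_{n,j}/R_n\to z_j$. Let $a_{n,j}$ be the mean of $u_n$ on $\partial B_{\ve R_n}(y_{n,j})$. By \eqref{grad}, $\nabla\tilde u_n$ is locally bounded in the connected set $\R^2\setminus\{0,z_1,\dots,z_m\}$. Therefore
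\begin{equation}\label{levels}
a_{n,i}-a_{n,j}=O(1).
\end{equation}

Let $\la_n=e^{-u_n(y_{n,i})/2}$. Then $1\le\la_n=o(R_n)$, and $f(u_n)\le\la_n^{-2}$ in $B_{\la_n}(y_{n,i})$. Integrating \eqref{mean} over $(0,\la_n)$ and over $(\la_n,\ve R_n)$, and using $M_i\ge8\pi$, we get for every $i$
\begin{equation}\label{lower}
a_{n,i}\ge-2\log\la_n-\frac{M_i+o(1)}{2\pi}\log\frac{R_n}{\la_n}-C\ge-\frac{M_i+o(1)}{2\pi}\log R_n.
\end{equation}

If all the masses equal $8\pi$ there is nothing to prove, so let $M_j>8\pi$. The second identity in \eqref{force} and the bound $\int e^{u_n}\le C$ show that $u_n(y_{n,j})$ is bounded. Choose $L_n=o(R_n)$ with $\int_{B_{L_n}(y_{n,j})}f(u_n)\to M_j$. By Lemma \ref{lemtight}(b),
$$\lim_{R\to\infty}\liminf_{n\to\infty}\int_{B_R(y_{n,j})}f(u_n)\,dx=M_j.$$
Together with \eqref{mean} and $u_n<0$, this gives
$$a_{n,j}\le-\frac{M_j+o(1)}{2\pi}\log R_n.$$
Comparing with \eqref{levels} and \eqref{lower}, we get $M_j\le M_i$ for all $i$. It suffices to apply this to the largest mass.
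\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC} (completed)]
Let $P(z)=\prod_j(z-z_j)$. By \eqref{force} and the last two lemmas, the polynomial $M_1zP''-8\pi NP'$ vanishes at $z_1,\dots,z_m$. Its degree is less than $m$, so it vanishes identically. This forces
$$P'=mz^{m-1},\qquad M_1(m-1)=8\pi N.$$
In particular all the $z_j$ have the same modulus, which is $1$ by the choice of $R_n$.

The $z_j$ lie on the rays $\theta\in\frac{2\pi}k\mathbb Z$, since otherwise the monotonicity in $\theta$ would produce a whole arc of blow-up points. By symmetry they are exactly the $k$-th roots of unity. Thus $m=k$ and $M_1=\frac{8\pi N}{k-1}$, and Lemma \ref{lemnoloss} gives $\bar\beta=\beta_k$.
\end{proof}

\section{Proof of Proposition \ref{proprad}}\label{secR}

We use the variable $t=\log r$, and primes denote derivatives in $t$. For a radial solution $u$ with decay rate $\beta$ we set
$$y:=u',\qquad V:=e^{2t}(e^u-2e^{2u}),\qquad h:=e^{2t+2u}.$$
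Then $y'=-e^{2t}f(u)=-(V+h)$ and $y''=2y'-Vy$. The function $y$ decreases from $2N$ to $-2\beta$, while $V$ and $h$ decay exponentially as $t\to\pm\infty$. From \eqref{P0} and $h'=2(1+y)h$ we get
\begin{equation}\label{moments}
\int_\R h\,dt=-\int_\R yh\,dt=2D,\qquad D:=(\beta+N)(\beta-N-2)>0.
\end{equation}

\medskip
\noindent\emph{Proof of (a).} Suppose that $Q_u(\vp)\le0$ for some $\vp\ne0$. By the Poincar\'e inequality on $(0,\pi/k)$,
$$Q_u(\vp)\ge\iint\big((\partial_t\vp)^2+(k^2-V)\vp^2\big)\,dt\,d\theta.$$
So the lowest eigenvalue of $-\partial_t^2-V$ on $L^2(\R)$ is $-\kappa^2$ for some real $\kappa\ge k$. Let $\phi>0$ be the corresponding eigenfunction. We normalize it so that $e^{-\kappa t}\phi\to1$ and $e^{-\kappa t}\phi'\to\kappa$ as $t\to-\infty$. Both $\phi$ and $\phi'$ tend to $0$ as $t\to+\infty$.

We compare $\phi$ with the two functions
$$\psi_\pm:=e^{\pm\kappa t}(y+2\pm2\kappa).$$
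The equations for $y$ give
$$\psi_\pm''+(V-\kappa^2)\psi_\pm=-2(1\pm\kappa)e^{\pm\kappa t}h.$$
Hence the Wronskians $W_\pm:=\phi'\psi_\pm-\phi\psi_\pm'$ satisfy
$$W_\pm'=2(1\pm\kappa)e^{\pm\kappa t}h\phi.$$

Since $W_+(-\infty)=0$, we have $W_+>0$. So $\psi_+/\phi$ decreases strictly from its limit $2(N+1+\kappa)$ at $-\infty$, that is,
\begin{equation}\label{philow}
e^{-\kappa t}\phi>\frac{y+2+2\kappa}{2(N+1+\kappa)}\quad\text{on }\R.
\end{equation}
On the other hand $W_-(-\infty)=4\kappa(N+1-\kappa)$ and $W_-(+\infty)=0$. Using \eqref{philow} and \eqref{moments}, we obtain
$$2\kappa(N+1-\kappa)=(\kappa-1)\int_\R e^{-\kappa t}\phi\,h\,dt>\frac{(\kappa-1)(2\kappa+1)}{N+1+\kappa}\,D.$$
Thus $\kappa<N+1$ and $D<\Theta(\kappa)$. The function
$$\Theta(\kappa)=\frac{2((N+1)^2-\kappa^2)}{2\kappa-1-1/\kappa}$$
is decreasing on $(1,N+1)$. Therefore $D<\Theta(k)$, which means $\beta<\beta_k^*$. \hfill$\square$

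\medskip
\noindent\emph{Proof of (b).} Let $v$ be the maximal radial solution of the initial value problem $-\D v=f(2N\log r+v)$, $v(0)=s$. Define $\la$ by $\la^{2N+2}e^s=1$, and set
$$\tilde v(r)=v(\la r)-s,\qquad\tilde u=2N\log r+\tilde v.$$
Then
$$-\D\tilde v=e^{\tilde u}(1-\la^{-2}e^{\tilde u}),\qquad\tilde v(0)=0.$$
As $s\to-\infty$ we have $\la\to\infty$. By continuous dependence, $\tilde v$ converges in $C^1_{loc}$ to
$$\tilde v_\infty=-2\log\Big(1+\frac{r^{2N+2}}{8(N+1)^2}\Big).$$

Since $2N+r\partial_r\tilde v_\infty\to-2N-4$ as $r\to\infty$, we can fix $R$ such that, for all large $\la$, we have $r\partial_r\tilde u<-2N-3$ at $r=R$ and $e^{\tilde u}<\la^2$ on $[0,R]$. The quantity $r\partial_r\tilde u$ decreases as long as $e^{\tilde u}<\la^2$. Hence the solution is global, and $e^{\tilde u}\le Cr^{-2N-3}$ for $r\ge R$. So $u$ is non-topological. By dominated convergence $\Phi\to8\pi(N+1)$, that is, $\beta\to N+2$.

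After a translation in $t$, the potential $V$ converges locally uniformly to
$$V_\infty=\frac{2(N+1)^2}{\cosh^2((N+1)t)}.$$
The function $1/\cosh((N+1)t)$ is an eigenfunction of $-\partial_t^2-V_\infty$ with eigenvalue $-(N+1)^2<-k^2$. We can therefore choose $\chi\in C_c^\infty(\R)$ with
$$\int_\R\big(\chi'^2+(k^2-V_\infty)\chi^2\big)\,dt<0.$$
For sufficiently negative $s$, the form $Q_u$ is negative on the corresponding translate of $\chi(t)\sin(k\theta)$. \hfill$\square$

\end{document}
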